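\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mdframed}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{\ket{#1}\!\bra{#1}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\Read}{\mathrm{Read}}
\newcommand{\tE}{\widetilde{E}}
\DeclareMathOperator*{\E}{\mathbb{E}}

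\title{Privately Evaluating Large Circuits, with Short Quantum Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fully homomorphic encryption lets a client learn the value of a server's circuit on a private input, using communication that is essentially independent of the size of the circuit. Over a classical channel every such protocol implies oblivious transfer, and hence has no black-box construction from one-way functions.

We show that one-way functions suffice over a quantum channel. Our main result is an interactive protocol that evaluates an arbitrary Boolean circuit known only to the server. The total communication, classical and quantum, is polynomial in the security parameter, the input and output lengths, and the logarithm of the circuit size. The advantage of any efficient malicious server in distinguishing two inputs is negligible. One-way functions were previously known to give this for table lookups. For general circuits, the best protocol from unstructured assumptions needed collapsing hash functions, had inverse polynomial error, and had communication growing with the server's input.

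The protocol adapts the technique of Sun and Vidick for passing a codeword through an untrusted prover one block at a time. We lend every share of a garbling key to the same server, and check in the conjugate basis that it forgets each share before it sees the next.
\end{abstract}

\tableofcontents

\section{Introduction}

Fully homomorphic encryption~\cite{Gen09} shows that a client with a private input $x$ can learn the value $C(x)$ of a circuit held by a server, through an exchange whose length hardly depends on the size of $C$. Classical protocols that overcome this ``circuit-size barrier''~\cite{BGI16} rely on structured assumptions, and for a reason. Already the case where $C$ is a lookup table, private information retrieval (PIR), implies oblivious transfer~\cite{DMO00}, and so cannot be based on one-way functions in a black-box way~\cite{IR89}. Quantum communication removes some barriers of this kind: it yields oblivious transfer~\cite{BCKM21,GLSV21}, succinct arguments~\cite{GJMZ23} and PIR~\cite{ABG26} from one-way functions alone. Does it also yield the evaluation of arbitrary circuits? The difficulty is that a garbled circuit, which is what one-way functions offer for hiding a computation, is too long to send. It has to be produced by the server, the very party from whom its randomness must be hidden.

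In this work we answer the question positively. The server does produce the garbled circuit, from short seeds that it sees in the clear, and the client makes sure that the seeds are then erased.

\subsection{Results}

We first sketch the model; the formal definition is in Section~\ref{sec:form}. The client holds $x\in\{0,1\}^n$. The server holds a Boolean circuit $C$ of size at most $s$ with $n'$ output bits. The two parties share no setup and exchange quantum messages, after which the client outputs $C(x)$. We call this a \emph{private evaluation} if no efficient server, however it deviates, can distinguish two inputs with more than negligible advantage. Throughout, $\lambda$ is the security parameter.

\begin{theorem}[Main result, informal]
If quantum-secure one-way functions exist, then every circuit can be privately evaluated with $\poly(\lambda,\log s)+O(\lambda^2 n)+n'$ qubits of communication. The protocol is perfectly correct and both parties run in polynomial time.
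\end{theorem}

We point out three features of the theorem. Firstly, the bound counts classical as well as quantum messages, and depends only logarithmically on the size and depth of $C$ and on the length of any database wired into it. Secondly, the privacy error is negligible for one fixed protocol, and is not traded against communication. Thirdly, some computational assumption is necessary, even for PIR~\cite{BB15,ABC19}; ours is used only through a pseudorandom generator.

The theorem is not a full substitute for homomorphic encryption. The protocol has $\poly(\lambda,\log s)$ rounds. The client's quantum operations are bounded by a polynomial in $\lambda$ and $\log s$, but its classical running time is polynomial in $s$. As in the usual definitions of PIR and homomorphic encryption, we do not claim that $C$ is hidden from the client.

\subsection{Proof ideas}

\subsubsection{Lending a codeword block by block}

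Our starting point is the measurement extraction procedure of Sun and Vidick~\cite{SV26}. Their verifier holds a quantum codeword that it cannot afford to measure, so it gives the codeword to the prover one block at a time. By local indistinguishability a block carries no information on the encoded state, and the prover's action on it can be tested like an action on halves of EPR pairs. Stabilizer checks between blocks keep the accumulated error correctable, and a proof of proximity certifies a nonlocal function of the prover's outcomes.

In that setting the errors that matter are those which change measurement outcomes. We consider errors in the conjugate basis. A party that keeps a copy of a block dephases it, so a bound on the number of phase errors is a bound on the number of blocks remembered. This suggests that one may show \emph{all} shares of a secret to a single party, provided that the checks between shares are made in the Hadamard basis.

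\subsubsection{A server that is trusted to forget}

As a warm-up, suppose that the server erases data when asked. Fix a universal circuit, and let $y$ be the description of $C$. The client sends a seed $\omega$. The server expands it into a garbled circuit and the labels for $y$; call this long string $f(\omega,y)$. It keeps $f(\omega,y)$ and erases $\omega$. The client then sends the labels for $x$, and the server evaluates and returns an encrypted output. All messages are short. What we need is a way to enforce the erasure.

\subsubsection{Verifying erasure}

In a test, the client keeps a qubit $\sC$ and sends the second register of $\ket0\ket\bot+\ket1\ket\omega$, where $\bot$ is a dummy. The server computes $f$ coherently and returns the register. If it has kept nothing else, the remaining state is
\[
\ket0_\sC\ket{0}+\ket1_\sC\ket{f(\omega,y)}\;.
\]
This state has an $X$-type stabilizer, most of whose support is with the server. The server therefore measures its register in the Hadamard basis and commits to the outcome $d$. Only then is it told $\omega$. It proves the value of $\langle d,f(\omega,y)\rangle$ with a sumcheck, and the client compares this value with the phase of $\sC$.

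Passing the test means that the server's state on input $\omega$ is its state on input $\bot$, up to the phase $(-1)^{\langle d,f(\omega,y)\rangle}$. A simulator that can extract $d$ coherently can apply this phase knowing only $f(\omega,y)$. One-way functions are not known to give collision-resistant hashing, so we use the quantum Merkle trees of~\cite{GJMZ23}. The main technical step is to extract a low-degree polynomial from such a tree in such a way that measuring the polynomial goes unnoticed. A random number of tests followed by one real run then gives inverse polynomial error.

\subsubsection{From inverse polynomial to negligible error}

To do better we split the garbling randomness into $r=\poly(\lambda)$ blocks, so that any $\lambda/3-1$ of them reveal nothing about $x$, even together with the outputs computed from all the others. The blocks are processed one at a time. Each real session is the sum of its simulation and an error term of size $\eps\ll 1/r$. When the product over all sessions is expanded, terms with few errors are independent of $x$ by local indistinguishability. Terms with $t$ errors have size $O(\eps)^t$. The last claim needs an argument, because the errors are small only against efficient observables.

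\subsubsection{Protocol summary}

\begin{enumerate}
\item The client samples blocks $z_1,\ldots,z_r$ of garbling randomness.
\item For $i=1,\ldots,r$:
\begin{enumerate}
\item The parties run a random number of erasure tests, on fresh dummy seeds.
\item The client lends a fresh seed. The server uses it to garble the function that computes the $i$th part of the final garbled circuit, and returns the seed.
\item The client sends the labels for $z_i$, and the server obtains the $i$th part.
\end{enumerate}
\item The client sends the labels for $x$. The server evaluates and returns the masked output.
\end{enumerate}

\subsection{Related work}

Ananth, Bhardwaj and Gulati~\cite{ABG26} obtain quantum PIR with polylogarithmic communication from one-way functions, by querying the two keys of a distributed point function in superposition. This is the case of our theorem in which $C$ is a table. For tables their protocol is much simpler than ours.

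For general circuits the closest work is by Zhang~\cite{Zha23}. He uses quantum communication to give a party a long function of a short secret, which is impossible classically~\cite{HW15}. From this he derives two-party computation whose communication depends only on the input length and the error. His result assumes collapsing hash functions and has inverse polynomial error; unlike ours, it protects both parties. Section~\ref{sec:block} can be read as a version of his primitive from one-way functions, with a long server input, and the idea of erasing a garbling seed by a quantum test belongs to this line of work. Bartusek and Malavolta~\cite{BM26}, improving on~\cite{Zha21}, obtain blind delegation of quantum circuits from one-way functions with short \emph{quantum} messages, but with classical messages as long as the circuit. The succinct arguments of~\cite{BLM26,BM26,CH26} aim at soundness rather than privacy. The random oracle lower bound of~\cite{HPY26} applies to PIR servers making few cryptographic operations, which ours does not.

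Several tools are borrowed. Testing a query in superposition with a dummy goes back to~\cite{GLM08}. The commitment is from~\cite{GJMZ23}, and Lemma~\ref{lem:bind} is a variant of their binding results, proved here in the form we need. We use the rewinding procedure of~\cite{CMSZ21}, and run it coherently as in~\cite{LMS22}. Our blocks come from the distributed garbling of~\cite{BMR90}, and tolerating a few exposed virtual parties is the paradigm of~\cite{IPS08}. The final amplification is in the spirit of~\cite{MT09,BQSY24} and of the sequential repetition argument in~\cite{BM26}.

\subsection{Open problems}

The most immediate question is whether a constant number of rounds suffices; our analysis uses the sequential order of both tests and blocks. A second is to make the client's classical running time polylogarithmic in $s$. Its expensive step, evaluating a low-degree extension during a test, involves only public data and could plausibly be delegated, but we have not carried this out. It would also be interesting to evaluate quantum circuits, and to hide $C$ from a malicious client.

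\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} collects the known results that we use, Section~\ref{sec:not} fixes parameters, and Section~\ref{sec:form} defines the model. Sections~\ref{sec:tree} and~\ref{sec:ext} treat commitments and extraction. Section~\ref{sec:block} analyzes the processing of one block, and Section~\ref{sec:main} proves the main theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Efficient adversaries and observables}

A family of quantum circuits is \emph{efficient} if its size is polynomial in $\lambda$. It need not be uniform and may be run on an arbitrary advice state. We assume one-way functions secure against such circuits, and hence a pseudorandom generator $G$ with $\lambda$-bit seeds and any polynomial stretch~\cite{HILL99}.

For operators we write $X\approx Y$ if $\|X-Y\|$ is negligible. A negligible bound that holds for every efficient family holds uniformly over all circuits of a given polynomial size: consider the worst circuit for each $\lambda$. We use this without comment to add polynomially many negligible terms.

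An \emph{efficient observable} is an operator $O=A_+-A_-$, where $(A_+,A_-)$ is the POVM of an efficient circuit with output $\pm1$. An efficient observable of small norm can be magnified.

\begin{lemma}[Rescaling]\label{lem:rescale}
Let $O$ be an efficient observable with $\|O\|\le b$, where $1/b\le\poly(\lambda)$. Then there is an efficient observable $O'\approx O/(2b)$.
\end{lemma}
\begin{proof}
Let $N=\lceil\lambda/b^2\rceil$. The alternating measurements of Marriott and Watrous~\cite{MW05} efficiently realize the POVM $\{A_{v_1}\cdots A_{v_N}\}_{v\in\{\pm1\}^N}$. Let $\bar v$ be the mean of the outcomes, and output a sign whose expectation is $\bar v/(2b)$ clipped to $[-1,1]$. The resulting observable is a function of $O$. On an eigenvector with eigenvalue $o$ the $v_i$ are independent with mean $o$. Clipping requires $|\bar v-o|>b$, which has probability at most $2e^{-\lambda/2}$, and changes the value by at most $1/(2b)$.
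\end{proof}

\subsection{Low-degree polynomials}

Let $\F$ be a field of size $q$ and $H\subseteq\F$. Every $u:H^m\to\F$ has a unique extension $\hat u:\F^m\to\F$ of degree less than $|H|$ in each variable. A random \emph{line} is a map $t\mapsto a+tb$ with $a,b\in\F^m$ uniform. ``Degree'' will mean total degree.

\begin{fact}[Low-degree test, \cite{ALM98,FS95}]\label{fact:ldt}
There are constants $c_0\ge1$ and $\beta_0>0$ for which the following holds whenever $q\ge c_0D^3$. If the restriction of $g:\F^m\to\F$ to a random line has degree at most $D$ with probability at least $1-\beta$, where $\beta\le\beta_0$, then $g$ agrees with a polynomial of degree at most $D$ on a $1-2\beta$ fraction of points.
\end{fact}

\begin{fact}[Sumcheck, \cite{LFKN92}]\label{fact:sum}
Let $\Psi$ be a polynomial of degree at most $D'$ in $m'$ variables. There is a protocol, exchanging $O(m'D')$ field elements, that starts from a claimed value of $\sum_{p\in H^{m'}}\Psi(p)$ and either rejects or ends with a claimed value of $\Psi(\rho)$. The verifier does not access $\Psi$, and its coins are the uniform point $\rho\in\F^{m'}$. The honest prover turns a true claim into a true claim. No prover turns a false claim into a true one with probability more than $m'D'/q$.
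\end{fact}

\subsection{Garbled circuits}

\begin{fact}[\cite{Yao86,LP09}]\label{fact:yao}
There is a polynomial-time algorithm that maps a circuit $\Gamma$ and a $\lambda$-bit seed to a string $\widetilde\Gamma$ and two labels of $O(\lambda)$ bits for each input wire. From $\widetilde\Gamma$ and the labels of an input $u$ one can efficiently compute $\Gamma(u)$. For every $u$ and a uniform seed, these data are indistinguishable from the output of an efficient simulator given only $\Gamma$ and $\Gamma(u)$.
\end{fact}

The reduction to the security of $G$ runs the distinguisher once, so it applies to quantum distinguishers with advice.

\subsection{Quantum rewinding}

\begin{fact}[{\cite[Section 4]{CMSZ21}}]\label{fact:cmsz}
Let $\{\Theta_\rho\}$ be a finite family of projectors and $\Theta=\E_\rho\Theta_\rho$. Consider $N$ rounds, in each of which a fresh uniform $\rho$ is drawn and $\{\Theta_\rho,I-\Theta_\rho\}$ is measured; the round is \emph{won} on the first outcome. For every $\eta_0>0$ there is a repair procedure, run between the rounds, such that on every initial state $\psi$ the expected fraction of lost rounds is at most $\bra\psi(I-\Theta)\ket\psi+\eta_0$. The procedure has size $\poly(N,1/\eta_0,|\rho|)$, and acts on the state only by coherently applying these measurements, controlled on $\rho$.
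\end{fact}

The running time in~\cite{CMSZ21} is an expectation; truncating it costs an error that we absorb in $\eta_0$.

\section{Notational Conventions}\label{sec:not}

The following parameters are used in Sections~\ref{sec:tree} to~\ref{sec:block}. They depend on a length $N_0$ and an error $\eps\ge1/\poly(\lambda)$. We take $\lambda$ sufficiently large, and in security statements $N_0\le\poly(\lambda)$.

\begin{notation}[Parameters]\label{not:par}~
\begin{itemize}
\item $h=\lceil\lambda/\eps\rceil+\lceil\log N_0\rceil$, and $m\ge1$ is least such that $h^m\ge N_0$. Thus $m\le h$.
\item $D=2m(h-1)\le2h^2$, $\delta=h^{-3}$ and $L=h^6$. In particular $(D+1)\delta\le1/16$.
\item $\F$ is the field whose size $q$ is the least power of two above $8c_0h^6$, and $H\subseteq\F$ has size $h$. Note that $q^{2m}\le\poly(h,N_0)$. We write $\Tr$ for the trace from $\F$ to $\F_2$.
\end{itemize}
\end{notation}

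\begin{notation}[States and operators]~
\begin{itemize}
\item Registers are written in sans serif. Vectors may be subnormalized, and probabilities computed from them are not renormalized. Adversaries are purified, so that each of their moves is an efficient unitary.
\item Let $g$ be a function of the computational basis contents of some registers, with level sets given by projectors $R_a$. The \emph{pinching} of an operator $Y$ by $g$ is $[Y]_g=\sum_aR_aYR_a$. Measuring $g$ before measuring $Y$ amounts to measuring $[Y]_g$.
\end{itemize}
\end{notation}

\section{Formulation}\label{sec:form}

We begin with the task solved by the main theorem.

\begin{definition}[Private evaluation]\label{def:eval}
The parties share $\lambda$ and bounds $n,n'\le s$. The client holds $x\in\{0,1\}^n$, and the server holds a Boolean circuit $C$ of size at most $s$ with $n$ inputs and $n'$ outputs. Both run in quantum time $\poly(\lambda,s)$. We require:
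\begin{itemize}
\item \textnormal{Correctness:} If both are honest, the client outputs $C(x)$ with probability $1$.
\item \textnormal{Privacy:} If $s\le\poly(\lambda)$, then for every efficient server and all $x,x'$, the probabilities that the server outputs $1$ on client inputs $x$ and $x'$ differ negligibly.
\end{itemize}
\end{definition}

Our building block is a protocol in which the output, possibly long, goes to the server.

\begin{definition}[$\eps$-secure delivery]\label{def:deliver}
Let $\Gamma(z,y)$ be a public circuit, with $z$ held by the client and $y$ by the server. A protocol \emph{delivers} $\Gamma$ if the honest server always obtains $\Gamma(z,y)$.

A server strategy and an input $z$ define a channel $\mathcal R_z$ on the server's registers. The protocol is \emph{$\eps$-secure} if every efficient strategy has an efficient simulator with the following property. The simulator makes at most one classical query to $\Gamma(z,\cdot)$, does not otherwise depend on $z$, and defines a channel $\mathcal S_z$ such that
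\[
\|\mathcal R_z^*(O)-\mathcal S_z^*(O)\|\le\eps
\]
for all $z$, all efficient observables $O$ and all large $\lambda$. Here $*$ denotes the adjoint map.
\end{definition}

\section{Tree Commitments}\label{sec:tree}

We recall the commitment of~\cite{GJMZ23}, instantiated with a pseudorandom Pauli pad. Let $\sigma_k$ be the Pauli operator on $2\lambda$ qubits described by the first $4\lambda$ bits of $G(k)$.

\begin{mdframed}
\begin{definition}[Tree commitment]
Each node $v$ of a complete binary tree has a $\lambda$-qubit key register $\sK_v$ and a $2\lambda$-qubit message register $\sM_v$. For an inner node, $\sM_v$ consists of the key registers of the two children. Let $\Com_v=\sum_k\proj k_{\sK_v}\otimes(\sigma_k)_{\sM_v}$.
\begin{itemize}
\item To commit to a table of field elements indexed by the leaves, the server writes entry $p$ in $\sM_p$, sets every key register to $\ket+^{\otimes\lambda}$, and applies the $\Com_v$ from the leaves up. It sends the root key register to the client.
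\item To open a set of leaves, the server sends $\sM_v$ for each $v$ on the paths to them. The client applies these $\Com_v^\dagger$ from the root down, checks that the corresponding $\sK_v$ are in state $\ket+^{\otimes\lambda}$, and measures the leaves.
\end{itemize}
\end{definition}
\end{mdframed}

We may assume that a malicious server has registers $\sM_v$ in which it places whatever it is about to send. Let $\Dec$ apply all the $\Com_v^\dagger$ from the root down. For a leaf $p$ and $a\in\F$ define
\[
P_{p,a}=\Dec^\dagger\Big(\bigotimes_{v\text{ on the path to }p}\proj{+}^{\otimes\lambda}_{\sK_v}\otimes\proj a_{\sM_p}\Big)\Dec\;,\qquad P_p=\sum_aP_{p,a}\;.
\]
These projectors commute. They are what the client measures, since the factors of $\Dec$ off the path cancel. Let $\Read_p$ be the unitary that adds $(1,a)$ to an output register on the range of $P_{p,a}$, and is the identity on the range of $I-P_p$.

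\begin{definition}[Admissible operators]
An efficient unitary circuit $W$ is \emph{admissible} for a tree if it acts on the root key only through controlled applications of the $\Read_p$. An operator is admissible if it has the form $\bra0W\ket0$ for such a $W$, where $\ket0$ is a state of some ancillas.
\end{definition}

Admissible operators are contractions, and are closed under adjoints and products of polynomial total size. They include the POVM elements and observables of admissible circuits. If $Y$ is admissible and $g$ is an efficiently computable function of registers other than the root key, then $[Y]_g$ is admissible: add $g$ to an ancilla before and after $Y$.

\begin{lemma}[Binding]\label{lem:bind}
For a tree of polynomial size, an admissible $Y$, a leaf $p$ and $a\ne a'$, we have $P_{p,a}YP_{p,a'}\approx0$.
\end{lemma}
\begin{proof}
It suffices to treat an admissible unitary $W$.

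\medskip\noindent{\bf Part I: replacing the root pad by a random one.}
Let $\sK,\sM$ be the root registers, and let $J$ be the isometry $\xi\mapsto2^{-\lambda/2}\sum_k\ket k_\sK\otimes\sigma_k\xi$. Each controlled $\Read$ gate has the form $V_j=I+J(Y_j-I)J^\dagger$. Here $Y_j$ is the corresponding gate for the subtree below a child, or, if the root is a leaf, reads $\sM$ in the computational basis. So $W=W_NV_N\cdots W_1V_1W_0$, where no $W_j$ acts on $\sK$. Let $J'$ be the analogous isometry with a $4\lambda$-qubit key ranging over all Pauli operators, and let $W'$ be $W$ with $J'$ in place of $J$. We claim that
\begin{equation}\label{eq:ideal}
J^\dagger WJ\approx J'^\dagger W'J'\;.
\end{equation}

If $U$ is efficient and does not act on the key, then $J^\dagger UJ=\E_k\sigma_k^\dagger U\sigma_k$ and $J'^\dagger UJ'=\E_\sigma\sigma^\dagger U\sigma$. Their difference has norm at most some negligible $\nu$. Otherwise it would have non-negligible expectation in some state, and a Hadamard test with that state as advice would break $G$.

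Fix a unit vector $\xi$. Put $\psi'_1=W_0J'\xi$ and $\tilde\psi_1=W_0J\xi$, and recursively
\[
v_j=J'^\dagger\psi'_j\;,\qquad
\psi'_{j+1}=W_j\big(\psi'_j+J'(Y_j-I)v_j\big)\;,\qquad
\tilde\psi_{j+1}=W_j\big(\tilde\psi_j+J(Y_j-I)v_j\big)\;.
\]
The $\psi'_j$ are the successive states of $W'$ on $J'\xi$, so $\|v_j\|\le1$ and $v_{N+1}=J'^\dagger W'J'\xi$. Unrolling the recursions writes $J^\dagger\tilde\psi_j$ as a sum of $j$ terms $J^\dagger UJv$, where $U$ is a product of $W_i$'s and $\|v\|\le2$. It writes $v_j$ as the same sum with $J'$ in place of $J$. Hence $\|J^\dagger\tilde\psi_j-v_j\|\le2j\nu$, and therefore $\|\tilde\psi_{j+1}-W_jV_j\tilde\psi_j\|\le4j\nu$. Summing over $j$ gives $\|J^\dagger WJ\xi-v_{N+1}\|\le2(N+1)^2\nu$, which proves~\eqref{eq:ideal}.

\medskip\noindent{\bf Part II: descending the tree.}
Map the long key from the computational basis to the Bell basis, and call its halves $\sK'$ and $\sK''$. By the teleportation identity, $J'\xi$ becomes $\xi_{\sK'}\otimes\ket{\mathrm{EPR}}_{\sK''\sM}$. In this basis no $W_j$ acts on $\sK'$. The $j$th $\Read$ gate of $W'$ becomes $Y_j$, with $\sK'$ in the role of $\sM$, controlled on $\sK''\sM$ being in the EPR state.

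If the root is a leaf, then $\sK'$ is only ever read in the computational basis, so $\bra aJ'^\dagger W'J'\ket{a'}=0$ and we are done. Otherwise $\sK'$ holds the keys of the two children. Consider the subtree containing $p$. The $\Read$ gates of the other subtree are efficient and do not act on its key. Hence $Y'=J'^\dagger W'J'$ is admissible for this subtree. With $P'_{p,a}$ its projectors we have $P_{p,a}=JP'_{p,a}J^\dagger$, so by~\eqref{eq:ideal},
\[
\|P_{p,a}WP_{p,a'}\|\le\|P'_{p,a}Y'P'_{p,a'}\|+\negl(\lambda)\;.
\]
Each level adds $\poly(\lambda)$ gates per $\Read$ gate. All circuits in the induction thus have size bounded by one polynomial, and the errors sum to a negligible quantity.
\end{proof}

\section{Extracting Committed Polynomials}\label{sec:ext}

In this section the client holds the root keys of two trees. The \emph{$y$-tree} has leaves $\F^m$ and the \emph{$d$-tree} has leaves $\F^{2m}$. We use $\tau\in\{y,d\}$ to refer to either.

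\begin{mdframed}
\begin{definition}[Line test]\label{def:line}
The client sends a pair $\rho$ of random lines, one in $\F^m$ and one in $\F^{2m}$. The server opens each tree at all points of the corresponding line. The client accepts if all openings are valid and both restrictions have degree at most $D$.
\end{definition}
\end{mdframed}

Fix an efficient server, and let $S_\rho$ be its unitary on receiving $\rho$. Let $\Theta_\rho$ be the client's acceptance projector conjugated by $S_\rho$, and $\Theta=\E_\rho\Theta_\rho$. The controlled measurement of $\Theta_\rho$ is admissible for both trees.

\begin{lemma}[Implication of the line test]\label{lem:ext}
There is a unitary circuit $E$, admissible for both trees and using fresh ancillas, with the following properties. Write $\tE=E\ket0$. The ancillas carry efficiently measurable, mutually orthogonal projectors $\Pi_c$, indexed by pairs $c=(c_y,c_d)$ of polynomials of degree at most $D$. Let $\Pi=\sum_c\Pi_c$ and $\|\alpha\|\le1$. Then:
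\begin{enumerate}
\item \textnormal{Success:} $\|(I-\Pi)\tE\alpha\|^2\le\frac3\delta\big(\bra\alpha(I-\Theta)\ket\alpha+2h^{-6}\big)+\negl(\lambda)$.
\item \textnormal{Invisibility:} If $Y$ is admissible for the $\tau$-tree, then $\tE^\dagger\Pi\,(Y-[Y]_{c_\tau})\,\Pi\tE\approx0$.
\item \textnormal{Agreement:} Let $(W,p)$ be random, with $W$ admissible for the $\tau$-tree and $p$ marginally a uniform leaf of that tree. Then
\[
\E_{W,p}\sum_c\big\|(P_p-P_{p,c_\tau(p)})\,W\,\Pi_c\tE\alpha\big\|^2\le2\delta+\negl(\lambda)\;.
\]
\end{enumerate}
The operators $Y$ and $W$ may act on the ancillas of $E$.
\end{lemma}

\begin{proof}
{\bf Part I: the extractor.}
Let $\eta_0=h^{-6}$, and let $N$ be the least power of two above $(q^m+q^{2m})/\eta_0$. Run $N$ rounds of Fact~\ref{fact:cmsz}. After each won round, record the opened values: apply $S_\rho$, then $\Read_p$ into a fresh register for every $p$ on the two lines, then $S_\rho^\dagger$. Choose $j\in[N]$ uniformly. For each tree, form the table that holds at $p$ the first value recorded there before round $j$, and $\bot$ if there is none. The circuit $E$ is this procedure with all coins and measurements purified.

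Let $\Pi_c$ project on the pairs of tables that agree with $c_y$ and $c_d$, respectively, on at least a $1-\delta$ fraction of points. Since $2\delta<1-D/q$, these projectors are orthogonal. One finds $c$ in time $\poly(q^{2m})$ by interpolating along lines and taking majorities.

Let $T_{p,a}$ project on the tables with entry $a\in\F$ at $p$. Split it according to the round in which that entry was recorded. Records are never modified, so the condition on the record commutes back to the $\Read_p$ gate that wrote it, where it becomes $P_{p,a}$. Hence
\begin{equation}\label{eq:anchor}
T_{p,a}\tE=\sum_{i\le N}X_i\,P_{p,a}\,X_i'\;,
\end{equation}
where the $X_i$ are admissible for both trees and the $X_i'$ are contractions.

\medskip\noindent{\bf Part II: success.}
By scaling we may assume $\|\alpha\|=1$. Recording a value measures $\{P_{p,a}\}_a$ on a state in the range of $P_p$. By Lemma~\ref{lem:bind}, this changes the expectation of any later admissible observable negligibly. Removing the recordings one at a time, we see from Fact~\ref{fact:cmsz} that round $j$ is lost with probability at most $\bra\alpha(I-\Theta)\ket\alpha+\eta_0+\negl(\lambda)$.

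At most $q^m+q^{2m}$ rounds record a new point, so round $j$ does so with probability at most $\eta_0$. By Lemma~\ref{lem:bind}, two different values are recorded at one point with negligible probability. Let $\beta$ be the fraction of pairs of lines on which some table contains $\bot$ or fails to have degree at most $D$. The lines of round $j$ are independent of the tables, so
\[
\E\beta\le\bra\alpha(I-\Theta)\ket\alpha+2\eta_0+\negl(\lambda)\;.
\]
Suppose $\beta\le\delta/3$. Then each table has at most a $\delta/3$ fraction of entries $\bot$. After these are replaced by $0$, Fact~\ref{fact:ldt} puts it within $2\delta/3$ of a polynomial of degree at most $D$. So the tables lie in $\Pi$, and Markov's inequality gives item~1.

\medskip\noindent{\bf Part III: invisibility.}
Let $R$ be an efficiently decidable set of tables, identified with its projector, and $g$ an efficiently computable function of the tables. Say that $g$ is \emph{invisible on $R$} if $\tE^\dagger R(Y-[Y]_g)R\tE\approx0$ for all $Y$ admissible for the $\tau$-tree. We note four properties.
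\begin{itemize}
\item[(a)] The entry at a leaf $p$ of the $\tau$-tree is invisible on the set where it is not $\bot$. Indeed the operator in question is $\sum_{a\ne a'}\tE^\dagger T_{p,a}YT_{p,a'}\tE$, which is negligible by~\eqref{eq:anchor} and Lemma~\ref{lem:bind}.
\item[(b)] Invisibility passes to subsets $R'\subseteq R$: apply it to $R'YR'$.
\item[(c)] A tuple of polynomially many invisible functions is invisible: pinch by one at a time.
\item[(d)] If $g$ is invisible on $R$ and determines $g'$ on $R$, then $g'$ is invisible on $R$. Indeed $Y'=R(Y-[Y]_{g'})R$ is a difference of admissible operators and $[Y']_g=0$.
\end{itemize}

By (c) it suffices to show, for each point $p$, that $g=c_\tau(p)$ is invisible on $\Pi$. Fix distinct nonzero $t_0,\ldots,t_D\in\F$. For a direction $b$, let $R_b\subseteq\Pi$ be the set on which the table agrees with $c_\tau$ at all the points $p+t_ib$. On $R_b$ the entries at these points determine $g$ by interpolation. So $g$ is invisible on $R_b$ by (a)--(d).

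For uniform $b$ each $p+t_ib$ is uniform, so $\E_b(\Pi-R_b)\le(D+1)\delta\,\Pi\le\Pi/16$. Define $\Phi(X)=X-\E_bR_bXR_b$. If $X=\Pi X\Pi$, then
\[
\Phi(X)=\E_b(\Pi-R_b)X+\E_bR_bX(\Pi-R_b)\;.
\]
The first term has norm at most $\|X\|/16$. The second has norm at most $\|X\|/4$, by the operator Cauchy--Schwarz inequality. Thus $\|\Phi(X)\|\le\|X\|/2$.

Take $X=\Pi(Y-[Y]_g)\Pi$. All the projectors involved commute, so for every $t$,
\[
X=\Phi^t(X)+\sum_{i<t}\E_bR_b\big(Y_i-[Y_i]_g\big)R_b\;,\qquad Y_i=\Phi^i(Y)\;.
\]
Each $Y_i$ is a combination of admissible operators whose coefficients have total absolute value at most $2^i$. For $t=O(\log\lambda)$ we conclude that $\|\tE^\dagger X\tE\|\le2^{1-t}+t2^t\negl(\lambda)$. As $t$ can be any constant multiple of $\log\lambda$, this norm is negligible.

\medskip\noindent{\bf Part IV: agreement.}
Write $\Pi_c=\Pi_cT_{p,c_\tau(p)}+\Pi_c(I-T_{p,c_\tau(p)})$ and use $\|u+v\|^2\le2\|u\|^2+2\|v\|^2$. The second summand contributes at most
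\[
2\E_p\sum_c\|\Pi_c(I-T_{p,c_\tau(p)})\tE\alpha\|^2\le2\delta\;.
\]
For the first, let $Y_a$ be the admissible operator that projects on $\Pi$ and on $c_\tau(p)=a$, copies $c$ to a fresh register, and applies $W$. The contribution is $2\E\sum_a\|(P_p-P_{p,a})Y_aT_{p,a}\tE\alpha\|^2$. This is negligible by~\eqref{eq:anchor} and Lemma~\ref{lem:bind}.
\end{proof}

\section{Evaluation of a Single Block}\label{sec:block}

We now describe a \emph{session}, in which the server obtains a long function of a random seed and then forgets the seed. For $\omega\in\{0,1\}^\lambda$, let $u_0^\omega,u_1^\omega,u_2^\omega:H^m\times H^m\to\F$ be arrays computable from $\omega$ in polynomial time. For a server input $y:H^m\to\F$, define
\begin{equation}\label{eq:f}
f(\omega,y)(i,j)=u_0^\omega(i,j)+u_1^\omega(i,j)\,y(i)+u_2^\omega(i,j)\,y(i)^2\;.
\end{equation}
Seeds travel in a register $\sQ$ that has one further basis state $\bot$. We set $f(\bot,y)=0$.

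\subsection{Actions of the honest server}

A session consists of at most $L$ rounds, all of which begin in the same way.

\begin{mdframed}
\begin{definition}[One round, honest server]~
\begin{enumerate}
\item Commit to $\hat y$ in a fresh $y$-tree.
\item On receiving $\sQ$, compute $f(\cdot,y)$ coherently from $\sQ$ into a fresh output register, and return $\sQ$.
\item If the client announces ``use'', measure the output register and stop.
\item If it announces ``test'', measure the output register in the basis of vectors proportional to $\sum_v(-1)^{\Tr\langle d,v\rangle}\ket v$. This yields $d:H^{2m}\to\F$. Commit to $\hat d$ in a fresh $d$-tree.
\item In a line test, open the requested points. In a phase test, on receiving $\omega$, send $e=\langle d,f(\omega,y)\rangle$. Prove this claim by a sumcheck over $H^{2m}$ for
\[
\Psi(i,j)=\hat d(i,j)\big(\hat u_0^\omega(i,j)+\hat u_1^\omega(i,j)\hat y(i)+\hat u_2^\omega(i,j)\hat y(i)^2\big)\;,
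\]
and open $\hat y(\rho_1)$ and $\hat d(\rho_1,\rho_2)$ at the final point $(\rho_1,\rho_2)$.
\end{enumerate}
\end{definition}
\end{mdframed}

\subsection{Actions of the client}

\begin{mdframed}
\begin{definition}[Test round, client]~
\begin{enumerate}
\item Receive the root key of the $y$-tree. Sample a fresh uniform $\omega$, prepare
\[
\tfrac1{\sqrt2}\big(\ket0_\sC\ket\bot_\sQ+\ket1_\sC\ket\omega_\sQ\big)\;,
\]
and send $\sQ$.
\item When $\sQ$ comes back, exchange $\ket\omega$ and $\ket\bot$ in it, controlled on $\sC$. Measure whether $\sQ$ is $\bot$, and reject if not.
\item Announce ``test'' and receive the root key of the $d$-tree.
\item With probability $1/2$, run the line test. Otherwise run the \emph{phase test}. Send $\omega$ and receive $e$. Run the sumcheck with degree bound $4D$, and check the final claim against the two openings. Check that $\sC$ is in the state $\frac1{\sqrt2}(\ket0+(-1)^{\Tr e}\ket1)$.
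\end{enumerate}
\end{definition}
\end{mdframed}

\begin{mdframed}
\begin{definition}[Session with seed $\omega$, client]
Choose $\ell\in[L]$ uniformly. Run $\ell-1$ test rounds, with seeds independent of $\omega$. If one of them rejects, announce this and end the session. In round $\ell$, receive the root key of the $y$-tree and send $\ket\omega_\sQ$. When $\sQ$ comes back, announce ``use'' and discard all quantum registers.
\end{definition}
\end{mdframed}

\subsection{Main results}

Against the honest server, $\sC$ is left in exactly the state that is checked, and every test accepts. The server thus obtains $f(\omega,y)$. The communication is $\poly(h)$.

Now fix an efficient malicious server and a round. Let $\psi$, with $\|\psi\|\le1$, be the joint state just before $\sQ$ is sent. Let $V$ be the server's unitary on receiving $\sQ$, and put
\[
\varphi_\omega=\bra\omega_\sQ V\ket\omega_\sQ\,\psi\;,\qquad\varphi_\bot=\bra\bot_\sQ V\ket\bot_\sQ\,\psi\;.
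\]
Let $U$ be its unitary on hearing ``test'', after which it hands over the root key of the $d$-tree. Put $\alpha=U\varphi_\bot$.

For the phase test, let $Z_\omega$ be the observable $(-1)^{\Tr e}$, conjugated by the unitary with which the server responds to $\omega$. Let $A_\omega$ be the POVM element, at the same point in time, for the event that the sumcheck and the openings are accepted. These two operators commute, because $e$ is measured first. Both are admissible for both trees.

\begin{lemma}[Implication of a test round]\label{lem:test}
Suppose that a test round applied to $\psi$ accepts with probability $\|\psi\|^2-\eta$. Then each of
\[
\|\psi\|^2-\|\varphi_\bot\|^2\;,\qquad\|\psi\|^2-\E_\omega\|\varphi_\omega\|^2\;,\qquad\bra\alpha(I-\Theta)\ket\alpha
\]
is at most $4\eta$. Moreover,
\[
\E_\omega\|U\varphi_\omega-Z_\omega\alpha\|^2\le8\eta\;,\qquad\E_\omega\bra\alpha(I-A_\omega)\ket\alpha\le8\eta\;.
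\]
\end{lemma}
\begin{proof}
Let $\beta_\omega=U\varphi_\omega$. After step~3 the state is $(\ket0\alpha+\ket1\beta_\omega)/\sqrt2$, and each of the two tests accepts it with probability at least $\|\psi\|^2-2\eta$.

The line test ignores $\sC$, so it accepts with probability $\frac12\bra\alpha\Theta\ket\alpha+\frac12\E_\omega\bra{\beta_\omega}\Theta\ket{\beta_\omega}$. Both expectations are at most $\|\psi\|^2$, hence at least $\|\psi\|^2-4\eta$. This gives the first three bounds.

Let $\xi_\omega^\pm=(\alpha\pm Z_\omega\beta_\omega)/2$, so that $\|\xi^+_\omega\|^2+\|\xi^-_\omega\|^2\le\|\psi\|^2$. The phase test accepts with probability $\E_\omega\bra{\xi^+_\omega}A_\omega\ket{\xi^+_\omega}$. Therefore $\E\|\xi^-_\omega\|^2\le2\eta$ and $\E\bra{\xi^+_\omega}(I-A_\omega)\ket{\xi^+_\omega}\le2\eta$. The last two bounds follow from $\|\beta_\omega-Z_\omega\alpha\|=2\|\xi^-_\omega\|$ and $\alpha=\xi^+_\omega+\xi^-_\omega$.
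\end{proof}

The next lemma replaces $Z_\omega$, which may depend on $\omega$ in any way, by an operator that depends on it only through $f$. Let $E$ be the extractor of Lemma~\ref{lem:ext} for this round. Identifying polynomials with their restrictions to $H^m$ and $H^{2m}$, set
\[
e_\omega(c)=\langle c_d,f(\omega,c_y)\rangle\;,\qquad\widehat Z_\omega=(I-\Pi)+\sum_c(-1)^{\Tr e_\omega(c)}\Pi_c\;.
\]

\begin{lemma}[Implication of the phase test]\label{lem:phase}
In the setting of Lemma~\ref{lem:test}, let $\kappa=h^3\eta+h^{-3}$. Then $\|(I-\Pi)\tE\alpha\|^2\le O(\kappa)+\negl(\lambda)$, and
\[
\E_\omega\big\|\varphi_\omega\otimes\ket0-U^\dagger E^\dagger\widehat Z_\omega\Pi\tE\alpha\big\|^2\le O(\kappa)+\negl(\lambda)\;.
\]
\end{lemma}
\begin{proof}
The first bound follows from Lemma~\ref{lem:test} and item~1 of Lemma~\ref{lem:ext}. It says that $\alpha'=E^\dagger\Pi\tE\alpha$ is within squared distance $O(\kappa)+\negl(\lambda)$ of $\alpha\otimes\ket0$. In view of Lemma~\ref{lem:test}, it remains to bound $\E_\omega\|\gamma_\omega\|^2$, where
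\[
\gamma_\omega=B_\omega\Pi\tE\alpha\;,\qquad B_\omega=Z_\omega E^\dagger-E^\dagger\widehat Z_\omega\;.
\]

The operator $B_\omega^\dagger B_\omega$ is a signed sum of four operators admissible for both trees. Apply invisibility to $c_y$ and then to $c_d$. With $\alpha_c=E^\dagger\Pi_c\tE\alpha$, this gives
\[
\|\gamma_\omega\|^2\le\sum_c\big\|\big(Z_\omega-(-1)^{\Tr e_\omega(c)}\big)\alpha_c\big\|^2+\negl(\lambda)\;.
\]
Consider the experiment that applies $\tE$ to $\alpha$, measures $c$ (stopping outside $\Pi$), applies $E^\dagger$, and runs the phase test without the check on $\sC$. The sum above is at most $4\Pr[e\ne e_\omega(c)]$ in this experiment. If $e\ne e_\omega(c)$, one of three events occurs.

\emph{The sumcheck or an opening is rejected.} By invisibility again, this has probability at most $\bra{\alpha'}(I-A_\omega)\ket{\alpha'}+\negl(\lambda)$. By Lemma~\ref{lem:test}, its average over $\omega$ is $O(\kappa)+\negl(\lambda)$.

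\emph{A valid opening disagrees with $c$.} The opened points are uniform and are functions of the client's coins. For fixed coins, everything from $E^\dagger$ up to the opening is admissible. By item~3 of Lemma~\ref{lem:ext}, the event has probability at most $4\delta+\negl(\lambda)$.

\emph{The client accepts, and both openings agree with $c$.} Let $\Psi_c$ be $\Psi$ with $(c_y,c_d)$ in place of $(\hat y,\hat d)$. It has degree at most $4D$, sums to $e_\omega(c)$ over $H^{2m}$, and is fixed before the sumcheck begins. So the sumcheck has turned a false claim about $\Psi_c$ into a true one. By Fact~\ref{fact:sum}, this has probability at most $8mD/q=O(h^{-3})$.
\end{proof}

\begin{lemma}[Implication of a session]\label{lem:session}
Every efficient server has an efficient simulator that makes at most one classical query to $f(\omega,\cdot)$, does not otherwise depend on $\omega$, and satisfies the following. Let $O_\omega$ be efficient observables on the server's registers, and fix any initial state independent of $\omega$. On average over a uniform $\omega$, the expectations of $O_\omega$ after the session and after the simulation differ by at most $O(h^{-3/2})+\negl(\lambda)$.
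\end{lemma}
\begin{proof}
The simulator chooses $\ell$ and runs the first $\ell-1$ rounds as the client does. If they accept, it performs the following steps in round $\ell$.
\begin{enumerate}
\item Receive the root key of the $y$-tree and send $\ket\bot$. Give up unless $\ket\bot$ is returned.
\item Apply $U$ and then $\tE$. Measure $\Pi$, and give up if the state is outside it.
\item Measure $c_y$ and query $v=f(\omega,c_y)$. Apply the phase $(-1)^{\Tr\langle c_d,v\rangle}$, without measuring $c_d$.
\item Apply $E^\dagger$ and $U^\dagger$. Discard the ancillas and the root key of the $y$-tree, and announce ``use''.
\end{enumerate}

Let $p_\ell$ be the probability that $\ell$ consecutive test rounds accept, and let $\eta_\ell=p_{\ell-1}-p_\ell$. Then $\E_\ell\eta_\ell\le1/L$. Fix $\ell$. Branches in which an earlier test rejects are identical in the two experiments. Let $\psi$ be a purification of the remaining branch. The two preceding lemmas apply to it with $\eta=\eta_\ell$.

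In the real session, $\psi$ contributes $\bra{\varphi_\omega}O_\omega\ket{\varphi_\omega}$, up to the probability that $\sQ$ is not returned intact. On average that probability is at most $4\eta_\ell$.

The simulator gives up with probability $O(\kappa)+\negl(\lambda)$. Otherwise it contributes
\[
\bra\alpha\tE^\dagger\Pi\,[Y]_{c_y}\,\Pi\tE\ket\alpha\;,\qquad Y=\widehat Z_\omega EU\,O_\omega\,U^\dagger E^\dagger\widehat Z_\omega\;.
\]
Neither $U$ nor $O_\omega$ acts on the root key of the $y$-tree, so $Y$ is admissible for that tree. By invisibility we may drop the pinching. What is left is the expectation of $O_\omega$ in the vector $U^\dagger E^\dagger\widehat Z_\omega\Pi\tE\alpha$. By Lemma~\ref{lem:phase}, the two experiments therefore differ by $O(\sqrt\kappa)+\negl(\lambda)$.

Finally $\E_\ell\kappa\le h^3/L+h^{-3}=2h^{-3}$, and Jensen's inequality concludes the proof.
\end{proof}

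A session protects a uniform seed. Garbling turns this into protection for an arbitrary input.

\begin{lemma}[Delivery]\label{lem:deliver}
For every circuit $\Gamma(z,y)$ and every $\eps\ge1/\poly(\lambda)$, there is an $\eps$-secure delivery protocol with communication $\poly(\lambda,1/\eps,\log|\Gamma|)+O(\lambda|z|)$, in which both parties run in time $\poly(\lambda,1/\eps,|\Gamma|)$.
\end{lemma}
\begin{proof}
Choose $N_0=\poly(\lambda,|\Gamma|)$ larger than the length of a garbling of $\Gamma$, the length of a label, and the number of input wires. From $G(\omega)$ derive a seed for Fact~\ref{fact:yao}, and a vector $v_w\in\F^{H^m}$ for each input wire $w$ of the server. Regard $\widetilde\Gamma$ and the labels $\Lambda_{w,0},\Lambda_{w,1}$ as vectors in $\F^{H^m}$. Let one row of $f(\omega,y)$ be $\widetilde\Gamma$, let the row of wire $w$ be
\[
\Lambda_{w,0}+y_w(\Lambda_{w,0}+\Lambda_{w,1})+(y_w+y_w^2)\,v_w\;,
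\]
and let all other rows be zero. This has the form~\eqref{eq:f}. The parties run a session with a fresh uniform $\omega$. If no test rejects, the client sends the labels of $z$. When $y_w\in\{0,1\}$ the row of $w$ equals $\Lambda_{w,y_w}$, so the honest server can compute $\Gamma(z,y)$.

For security, absorb the last message into the observable, which then depends on $\omega$, and apply Lemma~\ref{lem:session}. The query $y$ of that simulator is independent of $\omega$. Replace $G(\omega)$ by a uniform string. If $y_w\notin\{0,1\}$ then $y_w+y_w^2\ne0$, so the row of $w$ is uniform. Let $\bar y$ be $y$ with all such entries set to $0$. The answer to the query and the last message can now be sampled from $\widetilde\Gamma$ and the labels of $(z,\bar y)$. By Fact~\ref{fact:yao}, these can in turn be simulated from $\Gamma(z,\bar y)$.

The total error is $O(h^{-3/2})+\negl(\lambda)\le\eps$ for large $\lambda$. It holds for every initial state, which is the norm bound of Definition~\ref{def:deliver}.
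\end{proof}

\section{Private Evaluation of All Circuits}\label{sec:main}

\subsection{Setup}

Fix a universal circuit of size $\poly(s)$, with gates of fan-in two, that maps $x$ and a description $y$ of $C$ to $C(x)$. We garble it as in~\cite{BMR90}, using $k=\lambda$ independent seeds $\theta_1,\ldots,\theta_k$.

From $G(\theta_j)$ derive, for each wire $w$, a mask bit $\mu^j_w$ and two $\lambda$-bit labels $\Lambda^j_{w,0},\Lambda^j_{w,1}$. On the wires of $y$ set $\mu^j_w=0$. Let $\mu_w=\bigoplus_j\mu_w^j$. For a gate $g$ with inputs $w_1,w_2$ and output $w$, and for bits $b_1,b_2$, let $b=g(b_1\oplus\mu_{w_1},b_2\oplus\mu_{w_2})\oplus\mu_w$. Define the row
\[
R_{g,b_1,b_2}=(b,\Lambda^1_{w,b},\ldots,\Lambda^k_{w,b})\oplus\bigoplus_j\Big(G_{g,1,b_2}(\Lambda^j_{w_1,b_1})\oplus G_{g,2,b_1}(\Lambda^j_{w_2,b_2})\Big)\;,
\]
where the $G_{g,\cdot,\cdot}$ are disjoint segments of the output of $G$. Let $R$ be the concatenation of all rows.

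If wire $w$ carries the value $v_w$, call $e_w=v_w\oplus\mu_w$ its \emph{masked value} and the $\Lambda^j_{w,e_w}$ its \emph{active labels}. The masked values and active labels of the inputs of a gate decrypt one row, which contains those of its output.

The bit $b$ has degree at most two in the $\mu^j$, and $\Lambda^j_{w,b}=\Lambda^j_{w,0}\oplus b\,(\Lambda^j_{w,0}\oplus\Lambda^j_{w,1})$. So each bit of $R$ is a sum of terms that involve at most three seeds. We can thus write $R=\bigoplus_{T\in[k]^3}R_T$, where $R_T$ is efficiently computable from the seeds indexed by $T$. For each unordered pair of distinct triples $T,T'$, sample one more seed $\pi_{TT'}$.

There are $r=k+k^3$ blocks. Each consists of a short string $z_i$ and a circuit $\Gamma_i(z_i,y)$. They are ordered as follows.
\begin{itemize}
\item First come the \emph{input blocks} $j\in[k]$. The string is $\theta_j$, and the output is the list of labels $\Lambda^j_{w,y_w}$ over the wires $w$ of $y$.
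\item Then come the \emph{table blocks} $T\in[k]^3$. The string consists of the seeds indexed by $T$ and all $\pi_{TT'}$. The output is $R_T\oplus\bigoplus_{T'\ne T}G(\pi_{TT'})$, independently of $y$.
\end{itemize}
The \emph{closing message} lists the masked value and the active labels of each wire of $x$. We set $\eps=1/(3r\lambda)$.

\subsection{Actions of the honest server}

\begin{mdframed}
\begin{definition}[Private evaluation, honest server]
Take part in the $r$ deliveries with input $y$. Add the outputs of the table blocks to obtain $R$. On receiving the closing message, evaluate gate by gate, and send the masked values of the output wires.
\end{definition}
\end{mdframed}

\subsection{Actions of the client}

\begin{mdframed}
\begin{definition}[Private evaluation, client]
Sample all seeds. For $i=1,\ldots,r$ in order, deliver $\Gamma_i(z_i,\cdot)$ by the $\eps$-secure protocol of Lemma~\ref{lem:deliver}, continuing even if a test has rejected. Send the closing message, and remove the masks from the server's reply.
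\end{definition}
\end{mdframed}

\subsection{Main results}

The first lemma plays the role that the distance of the code plays in~\cite{SV26}.

\begin{lemma}[Local indistinguishability]\label{lem:local}
Let $I$ be a set of fewer than $k/3$ blocks. Consider an efficient adversary that receives $z_i$ for $i\in I$, then makes at most one classical query to each $\Gamma_i(z_i,\cdot)$ in order, and then receives the closing message. Its probabilities of outputting $1$ on two inputs $x,x'$ differ negligibly.
\end{lemma}
\begin{proof}
Some seed $\theta_{j_0}$ occurs in no block of $I$. Give all other $\theta_j$ to the adversary. We may assume that it makes every query. Let $y$ be its query to input block $j_0$. Nothing it has seen before that query depends on $\theta_{j_0}$.

Replace $G(\pi_{TT'})$ by a uniform string whenever $T,T'\notin I$. The outputs of the table blocks outside $I$ become uniform, subject to all table outputs summing to $R$. They can therefore be sampled from $R$ and what the adversary knows. Next replace $G(\theta_{j_0})$ by a uniform string. It now suffices to simulate $R$, the closing message and the labels $\Lambda^{j_0}_{w,y_w}$.

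The inputs $(x,y)$ and the masks determine all the $e_w$. Call a row \emph{inactive} if $(b_1,b_2)\ne(e_{w_1},e_{w_2})$. Go through the wires $w$ in topological order, replacing $G(\Lambda^{j_0}_{w,1-e_w})$ by a uniform string. This is justified as follows. Apart from its use as a seed, the label $\Lambda^{j_0}_{w,1-e_w}$ occurs only in inactive rows of the gate that outputs $w$, if there is one. Each such row is padded by its own segment of $G$ on an inactive label of an earlier wire, and has already become uniform.

In the end all inactive rows are uniform. Everything else is a function of the masked values, the active labels and the other seeds. On the wires of $y$ we have $e_w=y_w$. On all other wires the $e_w$ are uniform and independent, because the $\mu^{j_0}_w$ are. The active labels of $j_0$ are uniform as well. This distribution does not depend on $x$.
\end{proof}

\begin{theorem}\label{thm:main}
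Assume that there are one-way functions secure against polynomial-size quantum circuits with quantum advice. Then there is a private evaluation protocol with communication at most $p(\lambda,\log s)+(\lambda^2+1)n+n'$ qubits, for a fixed polynomial $p$.
\end{theorem}
\begin{proof}
We verify the properties of the protocol above. Both parties run in time $\poly(\lambda,s)$.

\medskip\noindent{\bf Communication complexity:}
The quantities $r$, $1/\eps$ and $|z_i|$ are fixed polynomials in $\lambda$, and $|\Gamma_i|\le\poly(\lambda,s)$. By Lemma~\ref{lem:deliver}, the deliveries use $\poly(\lambda,\log s)$ qubits in total. The closing message has $(k\lambda+1)n$ bits and the reply has $n'$ bits.

\medskip\noindent{\bf Correctness:}
Every delivery succeeds with certainty. The strings $G(\pi_{TT'})$ cancel in pairs, so the server obtains $R$ and all active input labels. It returns the masked values of $C(x)$.

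\medskip\noindent{\bf Privacy:}
Fix an efficient server and a constant $t$. For now also fix $x$ and the strings $z_i$. Let $\mathcal R_i$ and $\mathcal S_i$ be the real and simulated channels of the $i$th delivery, and let $\Delta_i=\mathcal R_i-\mathcal S_i$. Let $O$ be the efficient observable that hands the closing message to the server and measures its final output as a sign. The server's expected output is the expectation, in its initial state, of $\mathcal R_1^*\cdots\mathcal R_r^*(O)$.

For $I\subseteq[r]$, let $\mathcal T_I$ be the composition that uses $\Delta_i^*$ for $i\in I$ and $\mathcal S_i^*$ otherwise. Let $\mathcal T'_I$ be the same, except that it uses $\mathcal R_i^*$ for $i<\min I$. Expand each $\mathcal R_i^*=\mathcal S_i^*+\Delta_i^*$, and group the sets of size at least $t$ according to their $t$ largest elements. This gives
\begin{equation}\label{eq:expand}
\mathcal R_1^*\cdots\mathcal R_r^*(O)=\sum_{|I|<t}\mathcal T_I(O)+\sum_{|I|=t}\mathcal T'_I(O)\;.
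\end{equation}

We first bound the second sum. Let $B$ be obtained from $O$ by applying maps $\mathcal S_i^*$ and exactly $j\le t$ maps $\Delta_i^*$. We claim that $\|B\|\le(3\eps)^j$ for large $\lambda$. This is clear for $j=0$, and the $\mathcal S_i^*$ do not increase norms.

Suppose the bound $b=(3\eps)^j$ holds for $B$, with $j<t$. The operator $B/2^j$ is an efficient observable: replace each $\Delta_i$ at random by $\mathcal R_i$ or $\mathcal S_i$, and flip the sign of the output once for each $\mathcal S_i$ so chosen. Since $j$ is constant, $2^j/b$ is polynomial. Lemma~\ref{lem:rescale} therefore gives an efficient observable $O'\approx B/(2b)$. By $\eps$-security,
\[
\|\Delta_i^*(B)\|\le2b\big(\|\Delta_i^*(O')\|+\negl(\lambda)\big)\le2b\big(\eps+\negl(\lambda)\big)\le3\eps b\;.
\]
This proves the claim. The $\mathcal R_i^*$ do not increase norms either, so the second sum in~\eqref{eq:expand} has norm at most $r^t(3\eps)^t=\lambda^{-t}$.

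Now consider the first sum, averaged over the client's seeds. Substituting $\Delta_i=\mathcal R_i-\mathcal S_i$ turns it into a signed sum of at most $t(2r)^t$ terms. Each term describes an experiment in which fewer than $t$ deliveries are real and the others are simulated. A real delivery can be run given $z_i$, and a simulated one needs a single query to $\Gamma_i(z_i,\cdot)$. For large $\lambda$ we have $t<k/3$. By Lemma~\ref{lem:local}, each term changes negligibly when $x$ is replaced by $x'$.

The server's expected outputs on $x$ and $x'$ thus differ by at most $2\lambda^{-t}+\negl(\lambda)$. The protocol does not depend on $t$, and $t$ was an arbitrary constant. Hence the difference is negligible.
\end{proof}

\end{document}
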